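\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Higher Dirac eigenvalues on tori]{Higher Dirac eigenvalues on tori: flat minimisers and bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For which conformal classes on a torus does the flat metric minimise the $k$-th positive Dirac eigenvalue among metrics of given area? We answer this question for the trivial spin structure and every $k$: the imaginary part $b$ of the modulus has to be at least $(2k-1)\pi$. For $b\ge1000$ we compute the conformal infima of all the eigenvalues, and show that each is realised by a flat torus with a number of round spheres attached. The proofs are based on potential theory on the spectral curve of a critical metric.
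\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Dirac eigenvalues in a conformal class}
Let $M$ be a closed oriented surface with a conformal class $\mathcal C$ and a spin structure $S$. For $g\in\mathcal C$, let $0<\lambda_1\le\lambda_2\le\dots$ be the positive eigenvalues of the Dirac operator $\D_g$. As in \cite{KMP}, they are repeated according to their quaternionic multiplicity, which is half of the complex one. We study the numbers
\[
\Lambda_k(M,\mathcal C,S)=\inf_{g\in\mathcal C}\bar\lambda_k(M,g,S),\qquad \bar\lambda_k=\lambda_k\,\mathrm{Area}(M,g)^{1/2}.
\]
On the sphere, $\Lambda_1^2=4\pi$ by a theorem of B\"ar \cite{Bar}, and Martynyuk \cite{Mar} has recently shown that $\Lambda_k^2=4\pi k$ for all $k$. He has also extended Ammann's existence theorem \cite{Am} to higher eigenvalues. In our enumeration his result reads as follows.

\begin{theorem}[{\cite[Theorems 1.1 and 1.3]{Mar}}]\label{thm:exist}
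Put $\Lambda_0=0$, fix $g\in\mathcal C$, and suppose that $\Lambda_k^2<\Lambda_j^2+4\pi(k-j)$ for $0\le j<k$. Then $\Lambda_k$ is attained by a metric $V^2g$ with $\lambda_k=1$. Here $V\ge0$ has finitely many zeroes, and $V=\sum_{j=1}^m|\psi_j|_g^2$ for some smooth solutions of $\D_g\psi_j=V\psi_j$.
\end{theorem}

\subsection{Higher eigenvalues on the torus}
Let $\Gamma=\ZZ(1,0)+\ZZ(a,b)$, where $|a|\le1/2$, $b>0$ and $a^2+b^2\ge1$, and let $g_{a,b}$ be the flat metric on $\TT^2=\RR^2/\Gamma$. We denote by $S_0$ the trivial spin structure, and by $S_1$ the one whose spinors are periodic along $(1,0)$ and antiperiodic along $(a,b)$. Set
\[
k_S=k\quad\text{if }S=S_0,\qquad k_S=k-\tfrac12\quad\text{if }S=S_1,
\]
so that $\bar\lambda_k(\TT^2,g_{a,b},S)=2\pi k_S/\sqrt b$ whenever $k_S\le b$.

Karpukhin, M\'etras and Polterovich \cite[Theorems 1.7 and 3.5]{KMP} proved that the flat metric minimises $\bar\lambda_1$ if $S=S_0$ and $b>2\pi$, or if $S=S_1$ and $b>\pi/2$. Our first result gives the optimal range for every eigenvalue of the trivial spin structure.

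\begin{theorem}\label{thm:flat}
\begin{enumerate}
\item Let $S=S_0$ and $k\ge1$. The metric $g_{a,b}$ minimises $\bar\lambda_k$ in its conformal class if and only if $b\ge(2k-1)\pi$.
\item Let $S=S_1$ and $k\ge2$. The metric $g_{a,b}$ minimises $\bar\lambda_k$ in its conformal class if $b\ge(2k-2)\pi$, and does not if $k\le b<(2k-2)\pi$.
\end{enumerate}
In both minimising ranges $\Lambda_k=2\pi k_S/\sqrt b$, and for $b>\pi$ every smooth minimiser is flat.
\end{theorem}

The case $k=1$ is the part $b\ge\pi$ of \cite[Conjecture 1.8]{KMP}. The thresholds are explained by a competition with bubbles. A flat torus with $j$ round spheres attached has $\bar\lambda_k^2=4\pi\big(j+\frac\pi b(k_S-j)_+^2\big)$ in the limit, provided the areas are chosen appropriately. Accordingly, we put
\begin{equation}\label{eq:ck}
c_k=\min_{j=0,1,2,\dots}\Big\{j+\frac\pi b(k_S-j)_+^2\Big\}.
\end{equation}
Our second result determines the whole conformal spectrum of a long torus. Its hypothesis does not depend on $k$.

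\begin{theorem}\label{thm:all}
Let $b\ge1000$ and $S\in\{S_0,S_1\}$. Then
\[
\Lambda_k(\TT^2,[g_{a,b}],S)^2=4\pi c_k\qquad\text{for all }k\ge1.
\]
If $b<(2k_S-1)\pi$, no smooth metric attains this infimum.
\end{theorem}

The constant $1000$ comes from the error terms in Section~\ref{sec:round} and has not been optimised. We have not been able to remove it, so the following statement is proved here only for $b\ge\min\{1000,(2k-1)\pi\}$.

\begin{conjecture}
One has $\Lambda_k(\TT^2,[g_{a,b}],S_0)^2=4\pi c_k$ for all $a$, $b$ and $k$.
\end{conjecture}

\subsection{Plan of the paper}
The argument of \cite{KMP} rests on an energy gap for harmonic maps $\TT^2\to\mathbb S^2$. For higher eigenvalues, both the energy and the dimension of the target can be arbitrarily large. We therefore do not classify the critical metrics, and count their eigenvalues instead.

In Section~\ref{sec:curve} we twist the Dirac operator by flat line bundles. We show that the counting function of a critical metric is, up to a constant, the degree of a holomorphic map from one half of its spectral curve to the dual torus. The curve itself is classical. It comes from the flat connections attached to a harmonic map \cite{Uh,Hit}, and its description as a Fermi curve, with the energy appearing as a residue, is developed in \cite{Sch,Tai,BPP}. In Section~\ref{sec:pot} we order the sheets of this curve, much as in the theory of Toeplitz matrices \cite{SS}. This gives a problem of potential theory in a half-plane, and a bound for the average of the counting function over a circle of twists. Roughly speaking, area spent outside the flat part produces at most $3/4$ of the eigenvalues that it would produce as bubbles. In Section~\ref{sec:round} we pass from the average to the value at the spin structure. The theorems are proved in Section~\ref{sec:proofs}.

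\section{Critical metrics and spectral curves}\label{sec:curve}

\subsection{The counting function}
Let $w=w_1+iw_2$ be the coordinate on $\TT^2$ and $\D=2\left(\begin{smallmatrix}0&\del\\-\bar\del&0\end{smallmatrix}\right)$. The eigenvalue equation for the metric $V^2g_{a,b}$ is $\D\psi=\lambda V\psi$.

\begin{definition}
A \emph{critical potential} is a function $V=\sum_{j=1}^m|\psi_j|^2\not\equiv0$, where the $\psi_j$ are smooth spinors for $S$ with $\D\psi_j=V\psi_j$. We write
\[
q=\frac V2,\qquad t=\frac1{4\pi}\int_{\TT^2}V^2,\qquad T=\frac tb,\qquad r=\sqrt{T/\pi}.
\]
\end{definition}

The zeroes of $V$ are isolated. By \cite[Proposition 1.2]{KMP}, a smooth minimiser of $\bar\lambda_k$, scaled so that $\lambda_k=1$, is given by a critical potential with $\bar\lambda_k^2=4\pi t$. The same is true of the minimisers in Theorem~\ref{thm:exist}.

A function $\phi$ on $\RR^2$ has \emph{quasimomentum} $p=(p_1,p_2)\in\CC^2/\Gamma^*$ if $\phi(w+\gamma)=e^{2\pi ip\cdot\gamma}\phi(w)$ for $\gamma\in\Gamma$. Let $\D_p$ be the operator $\D$ on such spinors. Put
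\[
\alpha=p_1+ip_2,\qquad\beta=p_1-ip_2 .
\]
Conjugation by $e^{2\pi ip\cdot w}$ turns $\D_p$ into an operator on periodic spinors, with $\bar\del$ and $\del$ replaced by $\bar\del+\pi i\alpha$ and $\del+\pi i\beta$. Real quasimomenta $\xi$ form the dual torus $\TT^*=\RR^2/\Gamma^*$, of area $1/b$, on which $\alpha$ is a complex coordinate. The spin structures correspond to $\xi_{S_0}=0$ and $\xi_{S_1}=(0,\frac1{2b})$.

For $\xi\in\TT^*$ and $\theta\in[0,1]$, let $e_j(\xi,\theta)$, $j\in\ZZ$, be the eigenvalues of $\D_\xi-\theta V$ in increasing order, with complex multiplicity. We enumerate them continuously, so that $e_0(\xi,0)=-e_1(\xi,0)$. They decrease strictly in $\theta$. Define
\[
N(\xi)=\#\{j\ge1: e_j(\xi,1)\le0\}.
\]
Thus $N(\xi)$ counts the eigenvalues $\lambda\in(0,1]$ of $\D_\xi\phi=\lambda V\phi$, plus one if $\xi=0$. The quaternionic structure makes $N$ even, and $\lambda_k\le1$ is equivalent to $N(\xi_S)\ge2k_S+1$. Most of the paper is devoted to the following estimate.

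\begin{proposition}\label{prop:main}
Assume that either
\begin{enumerate}
\item[(a)] $k_S\ge1$ and $b\ge(2k_S-1)\pi$, or
\item[(b)] $b\ge1000$.
\end{enumerate}
If a critical potential satisfies $N(\xi_S)\ge2k_S+1$, then $t\ge c_k$. If $t=c_k$ and $b>\pi$, then $V$ is constant and $c_k=\pi k_S^2/b$.
\end{proposition}

We fix a critical potential until the end of Section~\ref{subsec:main}. Its \emph{Fermi curve} $\Sigma\subset\CC^2/\Gamma^*\cong(\CC^*)^2$ is the set where $\D_p-V$ has a kernel. Locally it is the zero divisor of the determinant of a finite-dimensional reduction of this Fredholm family. It is invariant under $p\mapsto\bar p$. We need a simple case of its well-known asymptotics \cite{Sch,BPP}.

\begin{lemma}\label{lem:asym}
Let $\delta>0$, and let $\mathcal K\subset\CC$ be a compact neighbourhood of $0$ containing no other point of $\Gamma^*$. If $|\beta|$ is large and $\mathrm{dist}(\bar\beta,\Gamma^*)\ge\delta$, then exactly one $\alpha\in\mathcal K$ gives a point of $\Sigma$. It is a simple zero of the determinant, and $\alpha\beta\to T/\pi$ as $\beta\to\infty$.
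\end{lemma}

\begin{proof}
The operators $R_\beta=(\del+\pi i\beta)^{-1}$ are uniformly bounded on $L^2$ and tend strongly to zero. Eliminating the second component gives the equation $(\bar\del+qR_\beta q+\pi i\alpha)u=0$. Since $qR_\beta q\to0$ in the norm of operators $H^1\to L^2$, we are perturbing the simple eigenvalue $0$ of $\bar\del$. This proves uniqueness and simplicity, and $u\to1$ in $H^1$. Integrate the equation over the torus and use $\pi i\beta R_\beta=1-R_\beta\del$. This gives $\pi^2b\,\alpha\beta\to\int q^2=\pi t$.
\end{proof}

\subsection{An exact Weyl law}
Consider the row vectors
\[
F=\tfrac1{\sqrt2}(\psi_{1+},\bar\psi_{1-},\dots,\psi_{m+},\bar\psi_{m-}),\quad
G=\tfrac1{\sqrt2}(\psi_{1-},-\bar\psi_{1+},\dots,\psi_{m-},-\bar\psi_{m+}).
\]
They satisfy
\begin{equation}\label{eq:FG}
\bar\del F=-qG,\qquad\del G=qF,\qquad FF^*=GG^*=q,\qquad FG^*=0.
\end{equation}
Hence $\bar\del(G^*F)=\del(F^*G)=[F^*G,G^*F]$. It follows that the system
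\begin{equation}\label{eq:flat}
ds=\big((\zeta^{-1}-1)G^*F\,dw+(1-\zeta)F^*G\,d\bar w\big)s
\end{equation}
for $s\colon\RR^2\to\CC^{2m}$ is integrable for all $\zeta\in\CC^*$. Its monodromy is symplectic, and is unitary if $|\zeta|=1$.

For $\xi\ne0,\xi_S$, define $M_\xi v=G\,\bar\del^{-1}(F^*v)$ on functions of quasimomentum $\xi$. As $GF^*=0$, the integral kernel of $M_\xi$ is bounded. We can therefore form the regularised determinant $\Theta(\zeta,\xi)=\det_2(1-(1-\zeta)M_\xi)$.

\begin{proposition}\label{prop:weyl}
For almost every $\xi$, the function $\Theta(\cdot,\xi)$ has exactly $N(\xi)$ zeroes in the unit disc. The mean value of $N$ over $\TT^*$ is $t$.
\end{proposition}

\begin{proof}
We first work in $L^2(q\,dw_1dw_2)$, where $M=M_\xi$ is compact and has the same nonzero spectrum. Let $Cv=\bar\del^{-1}(qv)$, so that $C^*u=-\del^{-1}(qu)$, and let $Z=1-C^*C$. Outside the null set $\Sigma\cap\TT^*$, the operator $Z$ is invertible and has $N(\xi)$ negative eigenvalues.

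Given $v$, put $s=\bar\del^{-1}(F^*v)$ and $u=q^{-1}G\,\del s$. Then
\[
\|u\|^2\le\int|\del s|^2=\int|\bar\del s|^2=\|v\|^2 .
\]
By \eqref{eq:FG}, $Fs=C(v-Mv)$ and $Mv=-C^*(Fs+u)$. Thus $ZMv=-C^*(Cv+u)$, and
\[
2\re\la Z(\tfrac12-M)v,v\ra=\|v\|^2-\|u\|^2+\|u+Cv\|^2\ge0 .
\]
We now argue as in the inertia theorem \cite{OS}. The form $\la Zv,v\ra$ does not increase along the flow $\dot v=(M-\frac12)v$. For almost every $\xi$, the function $\Theta$ has no zeroes with $|\zeta|=1$, because each such $\zeta$ excludes only the finitely many $\xi$ given by the unitary monodromy. So $M$ has no spectrum on the line $\re=\frac12$. The form is then non-negative on the spectral subspace to the left of this line, and non-positive on the one to the right. As $Z$ is invertible, the latter subspace has dimension $N(\xi)$. Since $\re(1-\zeta)^{-1}>\frac12$ means $|\zeta|<1$, the first claim follows.

For the second claim, let $|\zeta|=1$. We have
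\[
\del_\zeta\log\Theta=\mathrm{tr}\;G\big[(\bar\del-(1-\zeta)F^*G)^{-1}-\bar\del^{-1}\big]F^* .
\]
At quasimomentum $\xi$, the kernel of $\bar\del^{-1}$ is $\frac1{\pi(w-w')}+\varsigma(\xi)+O(|w-w'|)$, where $\varsigma$ is odd and integrable on $\TT^*$. Let $\mathbf s=(s_1,\dots,s_{2m})$ be a unitary fundamental solution of \eqref{eq:flat} whose columns have quasimomenta $\xi^j-\xi_S$. It conjugates $\bar\del-(1-\zeta)F^*G$ to $\bar\del$. So the operator in square brackets has the kernel
\[
\frac{\mathbf s(w)\mathbf s(w')^*-1}{\pi(w-w')}+\sum_j\big(\varsigma(\xi-\xi^j)-\varsigma(\xi-\xi_S)\big)s_js_j^*+O(|w-w'|).
\]
Multiply it by $G(w)$ and $F(w')^*$. By \eqref{eq:FG} and \eqref{eq:flat}, the first term becomes continuous, with the value $(\zeta^{-1}-1)q^2/\pi$ on the diagonal. The second term has mean zero in $\xi$. Hence the mean of $\del_\zeta\log\Theta$ is $(\zeta^{-1}-1)t$, and the argument principle completes the proof.
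\end{proof}

\subsection{Half of the spectral curve}

\begin{proposition}\label{prop:X}
Either $N=t$ almost everywhere, or there are a compact connected bordered Riemann surface $X$, an interior point $o$, and a holomorphic map $p\colon X\setminus\{o\}\to\CC^2/\Gamma^*$ with the following properties.
\begin{enumerate}
\item The map $p$ is real on $\del X$. The curve $\Sigma$ is reduced, and its normalisation is the extension of $p$ to the twice punctured double of $X$. An involution of $X$ takes $p$ to $-p$.
\item A lift of $p_1$ has a simple pole at $o$, and $\alpha=\frac T{2\pi p_1}+O(p_1^{-3})$ there.
\item Let $d(\xi)$ be the number of preimages of $\xi$ under $\alpha\colon X\to\TT^*$. Then $N-d$ is almost everywhere equal to a non-negative constant.
\item On $\del X$ one has $\mathrm{dist}(p_1,\ZZ)\le r$. The inequality is strict unless $V$ is constant.
\end{enumerate}
\end{proposition}

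\begin{proof}
Consider the pairs $(\zeta,p)$ such that \eqref{eq:flat} has a solution $s\ne0$ of quasimomentum $p-\xi_S$. They form an analytic curve, finite over $\CC^*$. Discard the components on which $p$ is constant; setting $\zeta=1$ shows that $p=\xi_S$ on them. Let $\mathcal Y$ be the normalisation of what remains. It has the involutions $(\zeta,p)\mapsto(\zeta,-p)$ and $(\zeta,p)\mapsto(1/\bar\zeta,\bar p)$, and the second one fixes exactly the points with $|\zeta|=1$.

Away from a discrete set of $\zeta\in\CC^*$, the monodromy can locally be made triangular, holomorphically in $\zeta$. The operator $\bar\del-(1-\zeta)F^*G$ at quasimomentum $\xi-\xi_S$ is then conjugate to a triangular one with diagonal entries $\bar\del+\pi i(\alpha(\xi)-\alpha(p))$. Multiplicities of characteristic values are invariant under such conjugation \cite{GS}. So, for generic $\xi$, the zeroes $\zeta\ne0$ of $\Theta$ correspond to the points of $\mathcal Y$ with $\alpha=\alpha(\xi)$, each counted with its multiplicity as a character of the monodromy. The order of $\Theta$ at $\zeta=0$ is the same for almost all $\xi$, by analyticity. If $\mathcal Y$ is empty, Proposition~\ref{prop:weyl} now gives $N=t$ almost everywhere. Assume that $\mathcal Y$ is not empty.

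The Fredholm family $\bar\del+\pi i\alpha-(1-\zeta)F^*G$ is holomorphic in $(\zeta,\alpha)$ also at $\zeta=0$. Hence the branches of $\alpha\colon\mathcal Y\to\TT^*$ are convergent Puiseux series at $\zeta=0$. The corresponding values of $\beta$ are finite in number, and they are $O(1/|\zeta|)$ because $|\im p|=O(1/|\zeta|)$ by \eqref{eq:flat}. So they are Puiseux series with finite poles. Thus $\mathcal Y\cap\{|\zeta|\le1\}$ is a compact bordered surface $X$ with finitely many points removed, and $\alpha$ is holomorphic on $X$. Every component of $X$ contains a pole of $\beta$. Otherwise the harmonic function $\im p$, which is zero on the boundary, would vanish on that component.

If $s$ solves \eqref{eq:flat}, then $\phi=(u,v)=((\zeta^{-1}-1)Fs,(1-\zeta)Gs)$ satisfies
\[
\D\phi=V\phi,\qquad ds=G^*u\,dw+F^*v\,d\bar w .
\]
For $p\ne\xi_S$, the spinor $\phi$ determines $s$, and therefore $\zeta$. In particular, $p$ takes values in $\Sigma$. By Lemma~\ref{lem:asym}, at each pole of $\beta$ we can choose the lift so that $\alpha\to0$, and then a generic large value of $\beta$ is taken only once near all the poles together. Hence there is just one pole $o$, it is simple, and $X$ is connected. The lemma and the symmetry $p\mapsto-p$ give (2).

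A character that is multiple along $\mathcal Y$ would have two independent eigenvectors for $|\zeta|=1$, hence everywhere by analytic continuation. Lemma~\ref{lem:asym} excludes this, and (3) follows.

The double of $X$ thus maps birationally onto a reduced component of $\Sigma$. Suppose that there is another component. By Lemma~\ref{lem:asym} and its complex conjugate, its points with large $|\im p|$ lie in the disjoint bidiscs where $\alpha$ and $\bar\beta$ are both $\delta$-close to $\Gamma^*$. Being connected, the component is then compact, which is impossible in $(\CC^*)^2$. This proves (1).

Finally, for $|\zeta|=1$ the coefficient of $dw_1$ in \eqref{eq:flat} has operator norm $|1-\zeta|q\le V$. Hence $2\pi\,\mathrm{dist}(p_1,\ZZ)\le\int_0^1V\,dw_1$ for every $w_2$. Averaging in $w_2$ and applying the Cauchy--Schwarz inequality gives (4).
\end{proof}

\section{Potential theory on the spectral curve}\label{sec:pot}

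In this section and the next we assume the second alternative of Proposition~\ref{prop:X}. Put
\[
n(x)=\int_0^{1/b}N(x,\xi_2)\,d\xi_2 .
\]
This function is even and $1$-periodic, with mean value $T$. For a periodic function $\chi$, Stokes' theorem and Proposition~\ref{prop:X}(3) give
\begin{equation}\label{eq:stokes}
\int_0^1\chi'n\,dx=\int_{\del X}\chi(p_1)\,dp_2 .
\end{equation}
Since $p_1$ is analytic and non-constant on each component of $\del X$, the function $n$ is absolutely continuous.

\subsection{Ordering the sheets}
We write $\kappa=x+i\eta$ for a complex variable.

\begin{lemma}\label{lem:y}
There is an odd continuous function $y\colon\CC\to\RR$ with the following properties.
\begin{enumerate}
\item For $\kappa\notin\RR$, the sequence $y(\kappa+l)$, $l\in\ZZ$, is non-decreasing and lists, with multiplicity, the values of $\im p_2$ at the points of $X$ where $p_1\equiv\kappa \bmod\ZZ$.
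\item The function $h=x-y$ satisfies $h=\re\frac T{2\pi\kappa}+O(|\kappa|^{-3})$ at infinity, where it is harmonic, and $\int_\CC|\nabla h|^2\le T$.
\item Let $y^s(\kappa)=\frac12(y(\kappa)+y(\bar\kappa))$. For generic $x\in\RR$,
\[
-n'(x)=\sum_{l:\,y(x+l)=0}2\,\del_\eta y^s(x+l+i0).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Near $o$ we use $\kappa=p_1$, $|\kappa|>R$, as a coordinate, so that $\im p_2=x-\re\alpha$. For $\kappa\notin\RR$, the number of points with $p_1\equiv\kappa$ in the rest of $X$ is $\#\{l:|\kappa+l|\le R\}$. Indeed, the difference of these two numbers is locally constant in each half-plane by the argument principle, and both vanish for large $|\eta|$. So the values of $\im p_2$ can be ordered as in (1), in such a way that $h=\re\alpha$ for all large $|\kappa|$. As $\kappa$ tends to a real point from either side, the values coming from points near $\del X$ tend to zero, and the others tend to the values at interior points. Hence $y$ is continuous. The Dirichlet integral of $h$ is that of $\re\alpha$ on $X$, which equals $\int_{\TT^*}d\le T$.

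An interior point of $X$ with real $p$ gives a singular point of $\Sigma$, so there are finitely many such points. For generic $x$, the sum in (3) is therefore the sum of the inward normal derivatives of $\im p_2$, in the coordinate $p_1$, at the points of $\del X$ over $x$. By the Cauchy--Riemann equations, these derivatives equal $dp_2/|dp_1|$. Now use \eqref{eq:stokes}.
\end{proof}

Note that $y(0)=0$ and $y(1)\ge0$. Let $\mathfrak m$ be the multiplicity of $\Sigma$ at $\xi_S$.

\begin{lemma}\label{lem:cross}
For a generic direction $e\in\RR^2$ and small $s>0$, one has $N(\xi_S)\le N(\xi_S+se)+\mathfrak m/2$. If $y(1)>0$, then $N(\xi_S)\le b\,n(0)+1$.
\end{lemma}

\begin{proof}
Along a real line in $\TT^*$, the small eigenvalues of $\D_\xi-V$ form analytic branches. Their product is a local equation of $\Sigma$. At a point of the line, add up the amounts by which $N$ exceeds its two one-sided limits. A branch vanishing to odd order contributes $1$ to this sum, and a branch vanishing to even order contributes at most $2$. So the sum is at most the intersection multiplicity of the line with $\Sigma$. Since $N$ is even about $\xi_S$, the first claim follows.

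If $y(1)>0$, then $y(l)=0$ only for $l=0$. By Proposition~\ref{prop:X}(1), the circle $\xi_1=0$ then meets $\Sigma$ with total multiplicity $2$. So $N$ oscillates by at most $1$ on this circle, and its mean there is $b\,n(0)$.
\end{proof}

\subsection{The averaged estimate}
The function $y^s$ is odd in $x$ and satisfies $y^s(\kappa)\le y^s(\kappa+1)$. In particular, $y^s\le0$ on the lines $x=0,-1,-2,\dots$. On the half-plane $x\ge0$ define
\[
f(\kappa)=y^s_+(\kappa)\quad\text{if }x\ge1,\qquad f(\kappa)=\sum_{l\le0}y^s_+(\kappa+l)\quad\text{if }0\le x\le1 .
\]
Then $f\ge0$ is continuous, vanishes for $x=0$, and equals $y^s$ outside a compact set. On the open half-plane put $\omega=\sum_{l\ge0}(\Delta f)(\cdot+l)$. This sum is finite.

\begin{lemma}\label{lem:omega}
The distribution $\omega$ is a finite positive measure with bounded support, and $\omega\ge(-n')_+dx$ on the interval $(0,1)$.
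\end{lemma}

\begin{proof}
Fix $L\in\ZZ$ and a bounded domain. We claim that $\Pi=\sum_{l=L}^{L'}y^s_+(\cdot+l)$ is subharmonic there if $L'$ is large. Off the real axis, $\sum_{l=j}^{L'}y(\cdot+l)$ is locally the sum of the largest $L'-j+1$ values of a finitely-valued harmonic function. So it is subharmonic, and so is $\Pi=\max_{j\ge L}\sum_{l=j}^{L'}y^s(\cdot+l)$.

Near a real point $x$, split the terms of $\Pi$ according to the sign of $y(x+l)$. The positive terms come from interior points of $X$, and their sum is subharmonic for the same reason. The remaining terms are non-negative and vanish at $x$. Hence the sub-mean value inequality holds at $x$, which proves the claim.

On each side of the line $x=1$, the sum $\sum_{l=0}^{L'}f(\cdot+l)$ has the form $\Pi$. Near that line it is the sum of such a function and a non-negative function vanishing on the line. Thus $\omega\ge0$. The mass is finite because $\Pi$ is subharmonic across $x=0$ as well. Finally, at a generic point of $(0,1)$ the linear density of $\omega$ is $\sum_{l:\,y(x+l)=0}2(\del_\eta y^s(x+l+i0))_+$. This is at least $(-n'(x))_+$ by Lemma~\ref{lem:y}(3).
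\end{proof}

Let $\mathcal G(\kappa,\kappa')=\frac1{2\pi}\log\left|\frac{\kappa+\bar\kappa'}{\kappa-\kappa'}\right|$ be the Green function of the half-plane. Since $\Delta f=\omega-\omega(\cdot+1)$, we have
\begin{equation}\label{eq:green}
x-f(\kappa)=\int\big(\mathcal G(\kappa,\kappa')-\mathbf 1_{x'>1}\mathcal G(\kappa,\kappa'-1)\big)\,d\omega(\kappa').
\end{equation}
Comparing the leading terms at infinity gives $T=2\int\min\{x,1\}\,d\omega$.

Let $\mu^\pm$ be the measures $(\mp n')_+dx$ on $(0,\frac12)$. The flat part of the area will be accounted for by $\mu^+$, and the rest by
\begin{equation}\label{eq:tau}
\tau=T-2\int x\,d\mu^+=2\int\min\{x,1\}\,d(\omega-\mu^+)\in[0,T],\qquad\sigma=b\tau .
\end{equation}
Integrate $T=2\int_0^{1/2}n$ by parts, and apply Lemma~\ref{lem:omega} on $(\frac12,1)$, where $n(x)=n(1-x)$. This gives
\begin{equation}\label{eq:half}
n(\tfrac12)=\tau+2\int x\,d\mu^-,\qquad\omega(\{x>1\})+\int(1-x)\,d\mu^-\le\frac\tau2 .
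\end{equation}

\begin{proposition}\label{prop:avg}
For $0\le\eps<\frac12$,
\[
n(\eps)\le\tau+2\sqrt{\frac{T-\tau}\pi}+\int_{x>1}\min\Big\{1,\frac{x-1}\eps\Big\}d\omega+\int(2x-\mathbf 1_{x>\eps})\,d\mu^- ,
\]
where the minimum is read as $1$ if $\eps=0$. The last integral is at most $2\eps\tau$. In particular,
\begin{equation}\label{eq:avg}
n(\eps)\le\big(\tfrac32+2\eps\big)\tau+2\sqrt{(T-\tau)/\pi}.
\end{equation}
If $\tau=0$, $r<\frac12$ and $V$ is not constant, then $n(0)<2r$.
\end{proposition}

\begin{proof}
For $\rho>0$ consider, in the right half-plane,
\[
U(\kappa)=\frac1{\pi\rho}\re\Big(\sqrt{\kappa^2-\rho^2}-\kappa+\rho\arcsin\frac\rho\kappa\Big).
\]
This is the Green potential of the measure $d\varpi=\frac2{\pi\rho x}\sqrt{\rho^2-x^2}\,dx$ on $(0,\rho)$, and $\int x\,d\varpi=\rho/2$. On the real axis $U\ge\frac12-\frac x{\pi\rho}$, with equality on $(0,\rho]$. By the maximum principle, $0\le U\le\frac12$.

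The function $U_\eps=\min\{U,x/2\eps\}$ is superharmonic and equals $U$ near infinity. So it is the Green potential of a positive measure $\varpi_\eps$ with $\int x\,d\varpi_\eps=\rho/2$. Integrating \eqref{eq:green} against $\varpi_\eps$, we obtain
\[
2\int U_\eps\,d\omega=\rho+2\int_{x>1}U_\eps(\kappa-1)\,d\omega-2\int f\,d\varpi_\eps .
\]
The left-hand side is at least $\mu^+((\eps,\frac12))-\frac{T-\tau}{\pi\rho}$. Drop the last term, optimise in $\rho$, and use $n(\eps)=n(\frac12)+(\mu^+-\mu^-)((\eps,\frac12))$ together with \eqref{eq:half}. This proves the inequalities, since \eqref{eq:half} also shows that $\mu^-$ has mass at most $\tau$.

In the situation of the last claim, $\omega=\mu^+$ and the optimal $\rho$ is $r$. By Proposition~\ref{prop:X}(4), $\omega$ is supported in $[0,r']$ for some $r'<r$. So $f$ is harmonic and positive off this interval, and the dropped term is not zero.
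\end{proof}

Suppose that $r<\frac12$. By Proposition~\ref{prop:X}(3) and (4), the measures $\mu^\pm$ are supported in $[0,r]$, and $\nu=b\,n(\frac12)$ is an integer. It then follows from \eqref{eq:half} that
\begin{equation}\label{eq:nu}
(1-r)\nu\le\sigma\le\nu .
\end{equation}

\subsection{The sheets near the integers}

\begin{lemma}\label{lem:mean}
Let $P\ge7$, $e^{-P}\le\varrho\le e^{-3}$, and let $l\ge1$ be an integer. The mean of $x-f$ over the right half of the circle $|\kappa-l|=\varrho$ is at most
\[
H(P)=0.18\,T+0.081\,\tau P .
\]
\end{lemma}

\begin{proof}
Write the integrand in \eqref{eq:green} as $g/2\pi$. Since $x\ge1$, the triangle inequality gives
\[
g\le\log\Big(2+\frac2{|\kappa-\kappa'|}\Big)\le\log\frac{2.1}\varrho+\log_+\frac\varrho{|\kappa-\kappa'|}.
\]
If $\theta$ is the angle between $\kappa-l$ and $\kappa'-l$, then $|\kappa-\kappa'|\ge\varrho|\sin\theta|$. So the mean of $g$ is at most $P+\log4.2<P+1.5$. For $x'<1$ we also have $g\le\log\frac{1+x'}{1-x'}$. This is at most $2.2x'$ if $x'\le\frac12$, and at most $6x'$ if $x'\le0.99$. By \eqref{eq:tau}, the mean of $x-f$ is at most $\frac{2.2}{4\pi}(T-\tau)+\frac{P+1.5}{0.99\cdot4\pi}\tau\le H(P)$.
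\end{proof}

\begin{lemma}\label{lem:gap}
If $y(1)=0$ and $T\le1/\pi$, then $\sigma\ge2(1-r)$.
\end{lemma}

\begin{proof}
Let $o_l(\varrho)$ be the oscillation of $h$ on the circle $|\kappa-l|=\varrho$. As in the Courant--Lebesgue lemma,
\[
\int_{e^{-7}}^{e^{-3}}(o_0^2+2o_1^2)\frac{d\varrho}\varrho\le\frac\pi2\int|\nabla h|^2\le\frac12 .
\]
Choose $\varrho$ with $o_0^2+2o_1^2\le\frac18$. Since $H(7)<\frac14$, Lemma~\ref{lem:mean} gives a point of the circle about $1$ where $h<\frac14$. Hence $h(1+\kappa)<\frac12$ for all $|\kappa|=\varrho$. As $h$ is odd, also $|h(\kappa)|<\frac12$ there.

On the part of $X$ over the disc $|\kappa|\le\varrho$, the function $\re\alpha$ takes the values $x-y(\kappa+l)$. It takes the value $-\frac12$, because $x-y(\kappa+1)$ is zero at the centre and less than $-\frac12$ on the circle. It does not take this value over the circle or on $\del X$. Since $\alpha$ is an open map, the compact level set $\re\alpha=-\frac12$ covers the whole circle $\xi_1\equiv\frac12$ in $\TT^*$. By symmetry, so does the level set $\re\alpha=\frac12$. Thus $\nu\ge2$, and we apply \eqref{eq:nu}.
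\end{proof}

\section{The counting function at the spin structure}\label{sec:round}

If $y(1)=0$, then $N(\xi_S)$ may exceed $b\,n(0)+1$. We show that the right-hand side of \eqref{eq:avg} still controls it, up to an error.

\begin{proposition}\label{prop:round}
Let $9\le W\le\frac{2\pi b}5-9$ and $0<K\le9W$, and put $I=\lfloor2H(K+W+7)\rfloor$. Then
\[
N(\xi_S)-1\le b\Big(\frac32\tau+2\sqrt{\frac{T-\tau}\pi}+E\Big),
\]
where $E=E_1+E_2+E_3+E_4$ and
\begin{gather*}
E_1=\Big(0.006+\frac{W+8}{4K}\Big)\tau,\qquad E_2=\frac{1.6\tau+2r}{20W},\\
E_3=\frac{12.7}W\Big(0.2\sqrt{\frac{(2I+1)T}K}+\frac{0.016(2I+1)+0.36T}K\Big),\\
E_4=\frac1b\Big(2.7I+\frac{19T}K+0.007\Big).
\end{gather*}
\end{proposition}

\begin{proof}
Choose radii
\[
e^{-3-K}\le\varrho_2\le e^{-3},\qquad\varrho_1=e^{-W}\varrho_2,\qquad\eps=e^{-3}\varrho_1 .
\]
At the end we shall average over $\log\varrho_2$. Let $\chi(\kappa)$ be equal to $1$ for $|\kappa|\le\varrho_1$, to $0$ for $|\kappa|\ge\varrho_2$, and be linear in $\log|\kappa|$ in between. We write $\la\cdot\ra_\varrho$ for the mean over the circle $|\kappa|=\varrho$.

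Put $B=2\pi b$. On the part of $X$ over $|\kappa|\le e^{-3}$ we use the functions $\kappa=p_1$ and $z=e^{iB(p_2-(\xi_S)_2)}$. The point $\xi_S$ is $(\kappa,z)=(0,1)$. The values $z_l$ of $z$ over $\kappa$ satisfy $|z_l|=e^{-Y_l}$, where $Y_l=By_l$ and $y_l(\kappa)=y(\kappa+l)$. Note that $y_{-l}(\kappa)=-y_l(-\kappa)$. The errors will be measured by
\[
Q=\sum_{l\ge1}\min\{1,e^{W+3-Y_l}\},\qquad A=(y_0)_-+2\sum_{l\ge1}(y_l)_- .
\]

\emph{Step 1: a Jensen formula.} Consider the plurisubharmonic function
\[
\Psi(\kappa,z)=\log\max\{|\kappa|,|\kappa+\eps-\eps z|\}.
\]
It satisfies $|e^{\Psi(\kappa,z)-\Psi(\kappa,0)}-1|\le2|z|$. With $Y=-\log|z|$, define
\[
\Phi=\Psi+\frac{7-Y}{100}\ \text{ if }Y\le5,\qquad\Phi=\max\Big\{\Psi+\frac{7-Y}{100},\Psi(\kappa,0)\Big\}\ \text{ if }Y\ge5 .
\]
The two formulas agree near $Y=5$, so $\Phi$ is plurisubharmonic. For $Y\ge8$ it equals $\Psi(\kappa,0)$. For large $L$ put
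\[
\mathcal S(\kappa)=\sum_{|l|\le L}\Phi(\kappa,z_l)-L\,\Psi(\kappa,0).
\]

Apply Green's formula to $\chi$ and $\Phi$ on the sheets $|l|\le L$, with small discs and half-discs around the preimages of $\xi_S$ removed. There are three contributions.
\begin{itemize}
\item Near a preimage of $\xi_S$ of order $j$, the function $\Phi$ is $j\log|\cdot|$ in a local parameter, plus a Lipschitz function. After division by $2\pi$, interior preimages contribute $j$ and boundary ones $j/2$. The total is $\mathfrak m/2$.
\item In the interior, $\Delta\Phi\ge0$, and $\Phi=\Psi(\kappa,0)$ on at least $L-Q$ of the sheets. Moreover, $\frac1{2\pi}\Delta\Psi(\kappa,0)$ is the probability measure $d\mathfrak p=|d\arg\kappa|/\pi$ on the line $x=-\eps/2$.
\item On $\del X$ we have $|x+\eps-\eps z|^2-x^2=\eps(x+\eps)|z-1|^2$. So the flux of $\Psi/2\pi$ is zero for $x<-\eps$, and is $\vartheta=\frac1{2\pi}d\arg(x+\eps-\eps z)$ for $x>-\eps$. The flux of $Y$, weighted by $\chi$, vanishes by \eqref{eq:stokes}, since $n$ and $\chi$ are even.
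\end{itemize}
Therefore
\[
\frac{\la\mathcal S\ra_{\varrho_2}-\la\mathcal S\ra_{\varrho_1}}W\ge\frac{\mathfrak m}2-\int\chi Q\,d\mathfrak p-\int_{\del X\cap\{x>-\eps\}}\chi\vartheta .
\]

We compute the last integral by Stokes' theorem on the part $x>-\eps$ of $\TT^*$, punctured at $\xi_S$. The form $\vartheta$ is closed, equals $b\,d\xi_2$ on $x=-\eps$, and has index $-1$ at $\xi_S$. By Proposition~\ref{prop:X}(3), the integral equals
\[
b\,n(\eps)-\bar N+\int N\,d\chi\wedge\vartheta .
\]
Here $\bar N$ is the limit of averages of $N$, with positive weights, over small circles around $\xi_S$. By Lemma~\ref{lem:cross}, $\bar N+\mathfrak m/2\ge N(\xi_S)$. For $x>0$, the coefficient of $d\xi_2$ in $\vartheta$ is at most $b\eps/x$ in modulus. Together with \eqref{eq:avg}, this bounds $\int N\,d\chi\wedge\vartheta$ by $bE_2$. Hence
\begin{equation}\label{eq:jensen}
N(\xi_S)\le b\,n(\eps)+bE_2+\int\chi Q\,d\mathfrak p+\frac{\la\mathcal S\ra_{\varrho_2}-\la\mathcal S\ra_{\varrho_1}}W .
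\end{equation}

\emph{Step 2: the means over the two circles.} Define the remainders
\[
R_l=\Phi(\kappa,z_l)-
\begin{cases}
\Psi(\kappa,0),&l\ge1,\\
\log|\kappa|+(7-Y_0)/100,&l=0,\\
\log|\eps z_l|+(7-Y_l)/100,&l\le-1,
\end{cases}
\]
and let $\theta_l=\min\{1,e^{W+3\mp Y_l}\}$ for $\pm l\ge1$. On both circles $e^{-W-3}|\kappa|\le\eps\le0.05|\kappa|$, and
\[
\max\{|\kappa|,\ \eps|z|-1.05|\kappa|\}\le e^{\Psi(\kappa,z)}\le e^{\Psi(\kappa,0)}+\eps|z|\le|\kappa|+\eps+\eps|z| .
\]
It follows that
\begin{align*}
-0.05\,\theta_l&\le R_l\le0.12\,\theta_l+1.01(Y_l)_-&&\text{for }l\ge1,\\
0&\le R_0\le2\eps/|\kappa|+(Y_0)_-+0.01(Y_0)_+,\\
-1.5\,\theta_l&\le R_l\le(W+4.05)\theta_l+1.01(Y_l)_+&&\text{for }l\le-1 .
\end{align*}
By symmetry, $R=\sum_lR_l$ therefore satisfies
\[
\la R\ra_{\varrho_1}\ge-1.6\la Q\ra_{\varrho_1},\qquad
\la R\ra_{\varrho_2}\le2e^{-W-3}+(W+4.2)\la Q\ra_{\varrho_2}+1.01B\la A\ra_{\varrho_2}.
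\]

Up to a constant independent of $\varrho$, we have
\[
\la\mathcal S-R\ra_\varrho=\log\varrho+1.01B\sum_{l=1}^L\la y_l\ra_\varrho .
\]
The function $\Pi=\sum_{l=1}^Lf(\cdot+l)$ has Laplacian $\omega(\cdot+1)$. By the definition of $f$,
\[
0\le\la\Pi\ra_\varrho-\sum_{l=1}^L\la y_l\ra_\varrho\le\la A\ra_\varrho .
\]
Applying Jensen's formula to $\Pi$, we deduce from \eqref{eq:jensen} that
\begin{equation}\label{eq:scale}
\begin{split}
N(\xi_S)-1\le{}&b\,n(\eps)+1.01\,b\int\chi(\kappa-1)\,d\omega+bE_2\\
&+\frac{1.01B}W\big(\la A\ra_{\varrho_1}+\la A\ra_{\varrho_2}\big)\\
&+\int\chi Q\,d\mathfrak p+\frac{1.6\la Q\ra_{\varrho_1}+(W+4.2)\la Q\ra_{\varrho_2}+2e^{-W-3}}W .
\end{split}
\end{equation}

\emph{Step 3: averaging over the scale.} We average \eqref{eq:scale} over $\log\varrho_2\in[-3-K,-3]$, one line at a time.

In the first line, bound $n(\eps)$ by Proposition~\ref{prop:avg}. The measure $\omega$ then appears twice, but the two weights live on essentially different scales. At a point with $x>1$, their sum is at most $\min\{1,|\kappa-1|/\eps\}+1.01\chi(\kappa-1)$. The excess of this sum over $1.01$ has integral at most $1+3+W/2$ with respect to $\log\eps$. At a point with $x\le1$, the weight is at most $1.01$, and it vanishes for $x<0.95$. As $K\le9W$, the averaged weight is at most $(1.01+\frac{W+8}{2K})\min\{x,1\}$ in both cases. By \eqref{eq:tau}, the first line averages to at most
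\[
b\big(\tfrac32\tau+2\sqrt{(T-\tau)/\pi}+E_1+E_2\big).
\]

For the other two lines, let $d_l(\kappa)=h(\kappa+l)-\la h(\cdot+l)\ra_{|\kappa|}$. Then $y_l=\la y_l\ra+x-d_l$, and $\la y_l\ra\ge0$ for $l\ge0$. Wirtinger's inequality and Lemma~\ref{lem:y}(2) give
\begin{equation}\label{eq:wirt}
\int_0^{e^{-3}}\Big(\la d_0^2\ra_\varrho+2\sum_{l\ge1}\la d_l^2\ra_\varrho\Big)\frac{d\varrho}\varrho\le\frac T{2\pi}.
\end{equation}
All the radii occurring in \eqref{eq:scale} lie in $[e^{-P},e^{-3}]$, where $P=K+W+7$. On the right half of such a circle, $(y_l)_+\le\la y_l\ra+x+(d_l)_-$ for $l\ge1$. So Lemma~\ref{lem:mean} yields $\la y_l\ra\ge l-H(P)-\la|d_l|\ra$. Put $D_l=|d_l|+\la|d_l|\ra$, so that $\la D_l^2\ra\le4\la d_l^2\ra$. For $l>I$ we obtain $y_l\ge l/2-0.05-D_l$. Consequently,
\[
(y_l)_-\le D_l^2/1.8,\qquad\theta_l\le e^{W+3-Bl/5}+16D_l^2\qquad(l>I).
\]
For $0\le l\le I$ we use $\la(y_l)_-\ra_\varrho\le\frac12\la|d_l|\ra_\varrho+\varrho/\pi$, and $\theta_l\le1$ if $l\ge1$.

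By \eqref{eq:wirt} and the Cauchy--Schwarz inequality, each of $\la A\ra_{\varrho_1}$ and $\la A\ra_{\varrho_2}$ averages to at most
\[
0.2\sqrt{\frac{(2I+1)T}K}+\frac{0.016(2I+1)+0.36T}K .
\]
Hence the second line contributes at most $bE_3$.

Since $W+9\le B/5$, each of $\la Q\ra_{\varrho_1}$ and $\la Q\ra_{\varrho_2}$ averages to at most $I+0.0025+5.1T/K$. The average of $\mathfrak p$ has density at most $1/(\pi K)$ with respect to $d\log|\kappa|\,d\arg\kappa$. So $\int\chi Q\,d\mathfrak p$ averages to at most $I+0.0025+10.2T/K$. As $W\ge9$, the third line contributes at most $bE_4$.
\end{proof}

\section{Minimisers on the torus}\label{sec:proofs}

\subsection{The lower bound}\label{subsec:main}
Let $\{s\}$ denote the fractional part of $s$. Linear interpolation between consecutive integers in \eqref{eq:ck} shows that
\begin{equation}\label{eq:interp}
c_k\le s+\frac\pi b(k_S-s)_+^2+\frac\pi b\{s\}(1-\{s\})\qquad\text{for all real }s\ge0 .
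\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Assume that $t\le c_k$. Under hypothesis (a), we have $c_k=\pi k_S^2/b$, and therefore
\begin{equation}\label{eq:small}
t\le\frac{k_S^2}{2k_S-1},\qquad r\le\frac{k_S}{\pi(2k_S-1)}\le\frac1\pi,\qquad T\le\frac1\pi .
\end{equation}

\emph{Case 1: $N=t$ almost everywhere.} Then $t$ is a positive integer. Let $m_0$ be the quaternionic dimension of $\ker(\D_{\xi_S}-V)$. By continuity of the eigenvalues, $2k_S+1\le N(\xi_S)\le t+2m_0$.

Suppose that $t\le2$. We claim that $m_0\le t$. Otherwise some $\psi\ne0$ in the kernel vanishes at $t$ given points. The map $[\psi_+:\bar\psi_-]$ to $\mathbb{CP}^1$ then has degree at most $-t$. Its $\bar\del$-derivative has norm $V$, so its $(0,1)$-energy is $4\pi t$, see \cite[Lemmas 2.2 and 3.1]{KMP}. Hence the map is anti-holomorphic of degree $-t$. This is impossible for $t=1$. For $t=2$ the map has simple branch points, at which $V$ would not be smooth. This proves the claim, so $k_S\le(3t-1)/2$. If $t=2$, this gives $c_k\le25/16$, a contradiction. If $t=1$, it gives $c_k\le\pi/b$, which forces $b=\pi$ and $t=c_k$.

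Suppose that $t\ge3$. Then $b\ge9\pi$, since $c_k\le\frac b{4\pi}+\frac34$ under (a). The quaternionic Pl\"ucker inequality of \cite{FLPP} states that a quaternionic holomorphic line bundle of degree zero over a torus with $m_0$ independent sections has Willmore energy at least $\pi(m_0^2-1)$. In our setting this energy is $\int V^2$, so $m_0\le\sqrt{4t+1}$. Hence $k_S\le\frac{t-1}2+\sqrt{4t+1}<t+2$. Taking $j=t-1$ in \eqref{eq:ck} gives $c_k<t-1+9\pi/b\le t$, a contradiction.

In the remaining cases, the second alternative of Proposition~\ref{prop:X} holds.

\emph{Case 2: $y(1)>0$.} By Lemma~\ref{lem:cross}, $2k_S\le b\,n(0)$. Then \eqref{eq:avg} gives
\begin{equation}\label{eq:ts}
t\ge\sigma+\frac\pi b(k_S-s)_+^2
\end{equation}
with $s=\frac34\sigma$. If $\sigma=0$, then $t\ge\pi k_S^2/b\ge c_k$, and equality holds throughout. In particular $n(0)=2r$ and $r=k_S/b\le1/\pi$. So $V$ is constant by Proposition~\ref{prop:avg}.

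If $\sigma>0$ and $b\ge3\pi$, then $\sigma-s=s/3>\frac\pi b\{s\}(1-\{s\})$. So $t>c_k$ by \eqref{eq:interp}.

Let $\sigma>0$ and $b<3\pi$. Then (a) holds with $k_S\le\frac32$, so $\sigma\le\frac98$ and $r<\frac13$. Also $\nu\ge1$ by \eqref{eq:nu}. Keeping the terms with $\mu^-$ in Proposition~\ref{prop:avg} and in \eqref{eq:half} improves the bound for $b\,n(0)$ by
\[
b\int(2-3x)\,d\mu^-\ge3b\int x\,d\mu^-=\tfrac32(\nu-\sigma)\ge\tfrac32(1-\sigma).
\]
Hence \eqref{eq:ts} holds with $s=\frac32\sigma-\frac34<1$. If $s\le0$, then $t>c_k$ at once. If $s>0$, then
\[
t-c_k\ge\sigma-\frac{2k_Ss-s^2}{2k_S-1}\ge\sigma-2s+s^2=s^2-\tfrac43s+\tfrac12>0 .
\]

\emph{Case 3: $y(1)=0$, and either (a) holds, or (b) holds with $\tau\le0.115$ and $T\le0.22$.} By Lemma~\ref{lem:gap}, $t\ge\sigma\ge2(1-r)$. Under (a), this contradicts \eqref{eq:small} for $k_S=1,\frac32,2,\frac52$. For $k_S\ge3$ it gives the first three entries in the first row of the table below. The second row corresponds to (b).

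Apply Proposition~\ref{prop:round} with $W=1.1/\tau=1.1\,b/\sigma$ and $K=3.7/\tau$. In both rows $\tau\le0.115$, so $W\ge9$ and $K\ge32$. The lower bounds for $b$ and $\sigma$ give $W\le\frac{2\pi b}5-9$. Moreover, $2H(K+W+7)\le0.36\cdot0.22+0.162\cdot5.605<1$, so $I=0$. Substitution gives the following upper bounds for the errors.
\[
\begin{array}{c|ccc|cccc}
&b\ge&T\le&\sigma\ge&E_1/\tau&E_2/\tau&E_3/\tau&E_4/\tau\\\hline
\text{(a)}&5\pi&0.115&1.618&0.143&0.026&0.160&0.043\\
\text{(b)}&1000&0.22&1.47&0.143&0.033&0.226&0.007
\end{array}
\]
In both rows $E\le0.41\tau$. Hence \eqref{eq:ts} holds with $s=0.955\sigma$. By \eqref{eq:interp},
\[
t-c_k\ge0.045\,\sigma-\frac\pi{4b}\ge0.066-0.05>0 .
\]

\emph{Case 4: (b) holds, and $\tau>0.115$ or $T>0.22$.} Apply Proposition~\ref{prop:round} with $W=40$ and $K=200$. Since $T\ge\tau$ and $T>0.115$, we have $I\le40.4\,T$ and $2I+1\le89.5\,T$. Therefore
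\[
E\le(0.066+0.007+0.046+0.110)\,T\le0.23\,T .
\]
By the arithmetic--geometric mean inequality,
\[
\frac32\tau+2\sqrt{\frac{T-\tau}\pi}\le2T+\frac1{2\pi}-\frac12\max\Big\{\tau,\ T-\frac1{3\pi}\Big\}\le\frac74T+\frac1{2\pi}.
\]
Thus $k_S\le0.99\,t+\frac b{4\pi}$. Taking $s=0.99\,t-\frac b{4\pi}>0$ in \eqref{eq:interp}, we get $c_k\le0.99\,t+\frac\pi{4b}<t$. This contradiction completes the proof.
\end{proof}

\subsection{Proofs of the main theorems}
The matching upper bound is the usual bubbling construction, cf.\ \cite{Am,Mar}. We include it for completeness.

\begin{lemma}\label{lem:upper}
For all $a$, $b$ and $k$, one has $\Lambda_k^2\le4\pi c_k$.
\end{lemma}

\begin{proof}
For the metric $4q^2g_{a,b}$, the number $\lambda_k^2$ is the $(2k_S+1)$-st min-max value of the quotient $\int q^{-1}|\bar\del u|^2\big/\int q|u|^2$ on functions of quasimomentum $\xi_S$. Fix $0\le j\le k$ and $q_0>\pi(k_S-j)_+/b$. For $q=q_0$, the quotient is at most $1$ on a space spanned by $2(k_S-j)+1$ exponentials. On the plane, for $q=\delta/(\delta^2+|w|^2)$, it equals $1$ on the span of
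\[
\frac{\delta^{3/2}}{\delta^2+|w|^2},\qquad\frac{\delta^{1/2}\bar w}{\delta^2+|w|^2}.
\]
Add to $q_0$ copies of this weight, cut off in $j$ fixed disjoint discs, and cut off the corresponding $2j$ functions in smaller discs. Since $q\ge q_0$, the cut-off errors and the cross terms with the exponentials are $O(\delta^{1/2})$. Hence $\limsup\lambda_k\le1$ as $\delta\to0$, while $\frac1\pi\int q^2\to j+bq_0^2/\pi$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:flat} and~\ref{thm:all}]
Assume (a) or (b). We show by induction on $k$ that $\Lambda_k^2=4\pi c_k$. Both hypotheses pass to smaller indices, except for the index $1$ when $S=S_1$ under (a). That case is \cite[Theorem 3.5]{KMP}.

Suppose that $\Lambda_k^2<4\pi c_k$. By \eqref{eq:ck}, $c_k\le c_j+k-j$ for $0\le j<k$, where $c_0=0$. So Theorem~\ref{thm:exist} applies. It yields a critical potential with $N(\xi_S)\ge2k_S+1$ and $t<c_k$, contrary to Proposition~\ref{prop:main}. Together with Lemma~\ref{lem:upper}, this gives $\Lambda_k^2=4\pi c_k$. The statements about smooth minimisers follow from the equality case of Proposition~\ref{prop:main}.

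It remains to prove the negative statements in Theorem~\ref{thm:flat}. If $b<(2k_S-1)\pi$, then $c_k<\pi k_S^2/b$. In view of Lemma~\ref{lem:upper}, this settles part (2). For part (1), the closed disc of radius $\lambda_k(\TT^2,g_{a,b},S_0)/2\pi$ about the origin contains at least $2k+1$ points of $\Gamma^*$, and its area is $\bar\lambda_k^2/(4\pi b)$. If these points are collinear, then the radius is at least $k/b$, so $\bar\lambda_k^2\ge4\pi^2k^2/b>4\pi c_k$. Otherwise their convex hull has the origin in its interior, and has area at least $k/b$ by Pick's formula. Then $\bar\lambda_k^2>4\pi k\ge4\pi c_k$. In either case the flat metric is not a minimiser.
\end{proof}

\end{document}
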